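\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}

\newcommand \g{{\mathfrak g}}
\newcommand \h{{\mathfrak h}}
\newcommand \s{{\mathfrak s}}
\renewcommand \r{{\mathfrak r}}
\renewcommand \t{{\mathfrak t}}
\newcommand \fa{{\mathfrak a}}
\newcommand \fb{{\mathfrak b}}
\renewcommand \sl{{\mathfrak {sl}}}
\newcommand \Hom{{\mathrm {Hom}}}
\newcommand \End{{\mathrm {End}}}
\newcommand \C{{\mathbb C}}
\newcommand \Q{{\mathbb Q}}
\newcommand \Z{{\mathbb Z}}
\newcommand \la{{\lambda}}
\newcommand \al{{\alpha}}

\begin{document}

\title[Hilbert's tenth problem and uniserial modules]
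{Hilbert's tenth problem and the classification of uniserial modules of perfect Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work with complex Lie algebras and modules of finite dimension. A module is uniserial if it has a single composition series. We prove that no algorithm decides whether a perfect Lie algebra has a faithful uniserial module, even if its radical is 2-step nilpotent. In fact, every recursively enumerable set of positive integers is the set of parameters at which some polynomial family of such Lie algebras has one. It follows that the least composition length of a faithful module is not computable. For the problem of finding the sequences of socle factors of uniserial modules, we determine the nilpotency class at which undecidability begins. If the radical is abelian then, for any Levi factor and any length, these sequences form a computable finite union of translated faces of the dominant cone. If the radical is 2-step nilpotent, those of length 3 already encode arbitrary Diophantine equations.
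\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The ground field is $\C$, and Lie algebras and their modules have finite dimension.

For most non-semisimple Lie algebras, the description of all indecomposable modules is a wild problem \cite{Mak}. Cagliero and Szechtman \cite{CS} proposed to study instead the uniserial modules, those with a single composition series, and singled out the perfect Lie algebras $\g=\s\ltimes\r$ as a favorable setting. Here $\s$ is a Levi factor and $\r$ is the radical. They call a sequence of irreducible $\s$-modules \emph{admissible} if it is the sequence of socle factors of a uniserial $\g$-module. The first step of their program is to find the admissible sequences, and the second is to find the modules that belong to each of them.

Both steps are carried out in \cite{CS} for $\sl(2)\ltimes V(m)$, where $V(m)$ is irreducible of highest weight $m$. Complete answers were later obtained for the conformal Galilei algebras \cite{CGS}, whose radical is a Heisenberg algebra, and for several solvable families \cite{CPS}, \cite{CLS}. Tensor products of uniserial modules are studied in \cite{CG}. Over a finite dimensional associative algebra, uniserial modules have bounded dimension and are described by finitely many explicit affine varieties \cite{HZ}. All this suggests that the uniserial modules of a perfect Lie algebra should be accessible, at least in principle.

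There is, however, an arithmetic side to the problem. Highest weights are integral, and the relations of $\r$ impose equations on them. In \cite{CS} and \cite{CGS} these equations express the vanishing of $6j$-symbols. For instance, one sporadic module in \cite{CGS} is due to the solution $(4,3)$ of $a(a+2)=b(b+2)+9$.

In this paper we find out how complicated these equations can be. They are harmless when $\r$ is abelian. When $\r$ is 2-step nilpotent they include all of Hilbert's tenth problem.

\subsection{Main results}
A set of integers is \emph{recursively enumerable} if some algorithm lists its elements. There are such sets for which membership is undecidable. When a Lie algebra is the input of an algorithm, it is given by rational structure constants.

\begin{theorem}\label{main}
Let $D$ be a recursively enumerable set of positive integers. There is a family of perfect Lie algebras $\g_t$, $t\in\C$, on a fixed vector space, with structure constants in $\Q[t]$, with a product of copies of $\sl(2)$ as Levi factor and with 2-step nilpotent radical, for which the following are equivalent:
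\begin{enumerate}[(1)]
\item $\g_t$ has a faithful uniserial module.
\item $\g_t$ has a faithful module of composition length at most $3$.
\item $t\in D$.
\end{enumerate}
\end{theorem}

For example, there is a polynomial family in which $\g_t$ has a faithful uniserial module exactly when $t$ is a prime number.

\begin{cor}\label{undec}
Consider the perfect Lie algebras with 2-step nilpotent radical.
\begin{enumerate}[(a)]
\item No algorithm decides whether such an algebra has a faithful uniserial module.
\item No algorithm computes the least composition length of a faithful module.
\item No computable function of the structure constants bounds the least dimension of a faithful uniserial module, when there is one.
\item If $\mathrm{ZFC}$ is consistent, there is such an algebra, with rational structure constants, for which the absence of faithful uniserial modules is true but not provable in $\mathrm{ZFC}$.
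\end{enumerate}
\end{cor}

In contrast with (b), the least \emph{dimension} of a faithful module is computable, by Ado's theorem and elimination theory.

We turn to admissible sequences. For a semisimple Lie algebra with Cartan subalgebra $\h$ and simple roots $\Pi$, we write $h_\al$ for the simple coroots, $\omega_\al$ for the fundamental weights, $\rho$ for their sum, and $V(\la)$ for the irreducible module of highest weight $\la$. We list socle factors by their highest weights, beginning with the socle. The next result shows that the arithmetic phenomenon does not depend on having many simple ideals.

\begin{theorem}\label{univ}
Let $\s_0$ be a simple Lie algebra with Cartan subalgebra $\h$. Let $P$ be a polynomial on $\h^*$, invariant under the Weyl group, with $P(\rho)\neq0$. There is a perfect Lie algebra, with Levi factor $\s_0\times\sl(2)\times\sl(2)$ and 2-step nilpotent radical, for which a sequence of dominant weights
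\begin{equation}\label{seq}
(\la,a+1,b),\quad(\la,a,b+1),\quad(\la,a,b)
\end{equation}
is admissible if and only if $b=0$ and $P(\la+\rho)=0$.
\end{theorem}

Nothing of this kind happens when the radical is abelian.

\begin{theorem}\label{abel}
Let $\g=\s\ltimes\r$ be perfect with $\r$ abelian, and let $n\geq1$. There is an explicit integer $B$ with the following property. If $\la_1,\dots,\la_n$ are dominant, $\al\in\Pi$ and $\la_1(h_\al)\geq B$, then $\la_1,\dots,\la_n$ is admissible if and only if $\la_1+\omega_\al,\dots,\la_n+\omega_\al$ is. The admissible sequences of length $n$ form a finite union of sets of the form
\begin{equation}\label{face}
\Big\{(\la_1+\xi,\dots,\la_n+\xi)\,:\,\xi\in\sum_{\al\in J}\Z_{\geq0}\,\omega_\al\Big\},\qquad J\subseteq\Pi,
\end{equation}
and these sets can be computed from $n$ and the $\s$-module $\r$.
\end{theorem}

\begin{cor}\label{dich}
Given a perfect Lie algebra and weights $\nu_1,\dots,\nu_{n-1}$ of its Levi factor, ask whether some admissible sequence satisfies $\la_i-\la_{i+1}=\nu_i$ for all $i$. This is decidable for abelian radicals. It is undecidable for 2-step nilpotent radicals, even if $n=3$ and the Levi factor is $\s_0\times\sl(2)\times\sl(2)$, where $\s_0$ is any fixed simple Lie algebra of rank at least $12$.
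\end{cor}

Theorem \ref{abel} concerns only the first step of the program. We do not settle whether the existence of a \emph{faithful} uniserial module is decidable for abelian radicals.

After the preliminaries of \S\ref{prel}, we attach in \S\ref{pair} a perfect Lie algebra to an equivariant bilinear map and describe its uniserial modules. In \S\ref{faith} we apply this to pieces of the multiplication of $U(\sl(2)^r)$ and prove Theorem \ref{main}. Faithfulness is the delicate point. The Lie algebra must be written down without knowing a solution of the equation, and yet its operators must satisfy no extra linear relation at that solution. We achieve this by keeping $[\r,\r]$ multiplicity free. This restricts us to binomial equations in the quantities $n^2-k^2$, and the Appendix shows that these suffice. It uses the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat} and J.~Robinson's definition of addition from multiplication and successor \cite{Ro}.

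Theorem \ref{abel} is proved in \S\ref{secab}. The recursion used there is a form of the equation of Arnaudon, Buffenoir, Ragoucy and Roche for the fusion operator \cite{ABRR}, derived from the Casimir element as in \cite{ES}. Theorem \ref{univ} is proved in \S\ref{secuniv}.

\section{The block form of a uniserial module}\label{prel}

Let $\g=\s\ltimes\r$ be perfect. Any $\g$-module can be written as $V=W_1\oplus\cdots\oplus W_n$, where the $W_i$ are irreducible $\s$-modules and the partial sums form a composition series. Then $\r$ acts by strictly block upper triangular matrices, and each block is an $\s$-homomorphism from $\r$. We call the block
$$
\varphi_i:\r\to\Hom(W_{i+1},W_i),\qquad 1\leq i<n,
$$
the $i$th \emph{step} of $V$. It vanishes on $[\r,\r]$. The module $V$ is uniserial if and only if all its steps are non-zero \cite[Theorem 2.4]{CS}. In that case $V^*$ is uniserial, with the transposed steps, up to sign, in the reverse order.

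\begin{lemma}\label{prod}
Let $W_1,\dots,W_{k+1}$ be irreducible $\s$-modules and let $\varphi_i:E_i\to\Hom(W_{i+1},W_i)$ be non-zero $\s$-homomorphisms. Then $\varphi_1(x_1)\cdots\varphi_k(x_k)\neq0$ for some $x_i\in E_i$.
\end{lemma}

\begin{proof}
The span of $\varphi_i(E_i)W_{i+1}$ is a non-zero submodule of $W_i$, hence all of $W_i$.
\end{proof}

\begin{note}\label{split}
By the Clebsch--Gordan formula there is, up to scaling, at most one non-zero $\sl(2)$-homomorphism $\sigma:V(m)\to\Hom(V(b'),V(b))$. Therefore, if $E,A,A'$ are modules of a Lie algebra $\t$, every $\t\times\sl(2)$-homomorphism
$$
E\otimes V(m)\to\Hom\big(A'\otimes V(b'),A\otimes V(b)\big)
$$
has the form $\varphi\otimes\sigma$, where $\varphi:E\to\Hom(A',A)$ is a $\t$-homomorphism.
\end{note}

\section{The perfect Lie algebra of a pairing}\label{pair}

Let $\t$ be a semisimple Lie algebra with a distinguished ideal $\fa\cong\sl(2)$. By a \emph{pairing} we mean a surjective $\t$-homomorphism $X\otimes Y\to Z$, written $x\otimes y\mapsto xy$, where $Z\neq 0$, all $\fa$-weights of $X$ are odd and all $\fa$-weights of $Y$ are even.

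Let $\fb$ be a further copy of $\sl(2)$, and let $\epsilon$ be the determinant form on its natural module $\C^2$. Put
$$
\s=\t\times\fb,\qquad \widetilde X=X\otimes\C^2,\qquad\widetilde Y=Y\otimes\C^2,\qquad\r=\widetilde X\oplus\widetilde Y\oplus Z,
$$
with $\fb$ acting trivially on $Z$. We make $\r$ into a Lie algebra in which $\widetilde X$ and $\widetilde Y$ are abelian, $Z$ is central and
$$
[x\otimes v,\,y\otimes w]=\epsilon(v,w)\,xy .
$$
Then $\s$ acts on $\r$ by derivations, and $\g(X,Y,Z)=\s\ltimes\r$ is perfect. Its radical is 2-step nilpotent, with $[\r,\r]=Z$.

\begin{definition}
A \emph{realization} of the pairing consists of irreducible $\t$-modules $A_1,A_2,A_3$ and $\t$-homomorphisms
$$
\varphi:X\to\Hom(A_2,A_1),\quad\psi:Y\to\Hom(A_3,A_2),\quad\theta:Z\to\Hom(A_3,A_1)
$$
such that $\varphi\neq0$, $\psi\neq0$ and $\varphi(x)\psi(y)=\theta(xy)$ for all $x,y$.
\end{definition}

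A realization gives a uniserial module $V(\varphi,\psi,\theta)=A_1\oplus(A_2\otimes\C^2)\oplus A_3$. The only non-zero blocks of $\r$ are
\begin{gather*}
(x\otimes v)(a_2\otimes w)=\epsilon(v,w)\varphi(x)a_2,\\
(y\otimes w)a_3=\psi(y)a_3\otimes w,\qquad za_3=\theta(z)a_3.
\end{gather*}

Every irreducible $\s$-module has a \emph{parity} in $(\Z/2\Z)^2$, given by its weights for $\fa$ and $\fb$. The constituents of $\widetilde X$ have parity $(1,1)$ and those of $\widetilde Y$ have parity $(0,1)$. Hence each step of a uniserial module is non-zero on exactly one of $\widetilde X$, $\widetilde Y$. We say accordingly that it has \emph{type} $X$ or $Y$.

\begin{prop}\label{struct}
Let $V$ be a uniserial $\g(X,Y,Z)$-module.
\begin{enumerate}[(a)]
\item If $ZV\neq0$ then $V$ has steps of both types.
\item If $V$ has steps of both types then it has length $3$. If, moreover, its first step has type $X$, then $V\cong V(\varphi,\psi,\theta)$ for some realization.
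\end{enumerate}
Thus, up to duality, every uniserial module not annihilated by $Z$ comes from a realization.
\end{prop}

\begin{proof}
(a) If all steps have type $X$, the parities of any two socle factors differ by $(0,0)$ or $(1,1)$, so every block vanishes on $\widetilde Y$. Likewise, if all steps have type $Y$, every block vanishes on $\widetilde X$. In either case $Z=[\widetilde X,\widetilde Y]$ acts trivially.

(b) Write $W_i=A_i\otimes V(b_i)$. We first show that
\begin{equation}\label{clock}
(b_i,b_{i+1},b_{i+2})=(0,1,0)\quad\text{if steps $i$ and $i+1$ have different types.}
\end{equation}
By duality we may assume that these types are $X,Y$, in this order. By Note \ref{split} the two steps are $\varphi\otimes\sigma$ and $\psi\otimes\tau$. Block $(i,i+2)$ of $[x\otimes v,y\otimes w]$ is
\begin{equation}\label{block}
\varphi(x)\psi(y)\otimes\sigma(v)\tau(w).
\end{equation}
It vanishes when $v=w$, so Lemma \ref{prod} gives $\sigma(v)\tau(v)=0$ for all $v$.

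View $V(b)$ as $S^b(\C^2)$ and fix $v\neq0$. Up to non-zero scalars, each of $\sigma(v),\tau(v)$ is either multiplication by $v$ or the derivation $\partial_v$ extending $\epsilon(v,\cdot)$. These two operators commute. Multiplication by $v^2$ is never zero, $\partial_v^2$ is non-zero on $S^b(\C^2)$ for $b\geq2$, and $v\partial_v$ is non-zero for $b\geq1$. The only remaining possibility is that $b_{i+2}=0$, $\tau$ is multiplication and $\sigma$ is the derivation. This proves (\ref{clock}).

Suppose that $V$ has length at least $4$. Then some three consecutive steps $i,i+1,i+2$ are not all of the same type. By (\ref{clock}) their types do not alternate, so the type that occurs once comes first or last. Take $p,p'$ in whichever of $\widetilde X,\widetilde Y$ corresponds to the repeated type, and $q$ in the other. On $V$ we have
$$
0=[p,[p',q]]=pp'q-pqp'-p'qp+qp'p.
$$
Only the steps contribute to block $(i,i+3)$ of a product of three elements of $\r$. That block of the right hand side is therefore $\varphi_i(p)\varphi_{i+1}(p')\varphi_{i+2}(q)$ or $\varphi_i(q)\varphi_{i+1}(p')\varphi_{i+2}(p)$. This contradicts Lemma \ref{prod}.

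Hence $V$ has length $3$. If its first step has type $X$, we may scale so that $\sigma(v)\tau(w)=\epsilon(v,w)$. Block $(1,3)$ vanishes on $\widetilde X\oplus\widetilde Y$ by parity. By (\ref{block}), its restriction $\theta$ to $Z$ satisfies $\theta(xy)=\varphi(x)\psi(y)$.
\end{proof}

\section{Faithful uniserial modules and binomial systems}\label{faith}

\begin{definition}
A \emph{binomial system} in the unknowns $n_1,\dots,n_r$ is a finite set of equations
\begin{equation}\label{bin}
\prod_{a\in S}(n_a^2-k_a^2)=\kappa\prod_{a\in S'}(n_a^2-k_a^2).
\end{equation}
Each equation has its own data: disjoint non-empty subsets $S,S'$ of $\{1,\dots,r\}$, integers $k_a\geq2$ for $a\in S\cup S'$, and a constant $\kappa\in\C$. We require that the \emph{support} $S\cup S'$ of one equation never be contained in that of another. A solution in positive integers is \emph{proper} if none of the factors $n_a^2-k_a^2$ vanishes. It is \emph{large} if every $n_a$ is at least $K+2$, where $K$ is the maximum of all $k_a$ in the system.
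\end{definition}

We will attach a pairing to such a system. Let $e,h,f$ be the standard basis of $\sl(2)$. The central element $\Omega=(h-1)^2+4ef$ of $U(\sl(2))$ acts on $V(n-1)$ as $n^2$. Let $H_k\cong V(2k)$ be the submodule of $U(\sl(2))$ generated by $e^k$ under the adjoint action. The action map $H_k\to\End(V(n-1))$ is non-zero if and only if $n>k$. By the Clebsch--Gordan formula, every $\sl(2)$-homomorphism $H_k\to\End(V(n-1))$ is a multiple of it. A product of two subspaces will mean the span of the products of their elements.

\begin{lemma}\label{mult}
If $k\geq1$ then $H_kH_1=H_{k+1}\oplus H_k\oplus(\Omega-k^2)H_{k-1}$.
\end{lemma}

\begin{proof}
The module $H_kH_1$ is a quotient of $V(2k+2)\oplus V(2k)\oplus V(2k-2)$, so it suffices to show that it contains $e^{k+1}$, $e^k$ and $(\Omega-k^2)e^{k-1}$. This is clear for the first. The element $u=e^{k-1}(h+k-1)=-\frac1k[f,e^k]$ lies in $H_k$, and $ue-e^kh=(k+1)e^k$. Thus $H_k\subseteq H_kH_1$. Finally,
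$$
(\Omega-k^2)e^{k-1}=4e^kf+uh-(k+1)u\in H_kH_1.\qedhere
$$
\end{proof}

Let $U=U(\sl(2)^r)$, with central elements $\Omega_1,\dots,\Omega_r$. For $p\in\Z_{\geq0}^r$ put $H_p=H_{p_1}\otimes\cdots\otimes H_{p_r}\subset U$. These modules are irreducible and pairwise non-isomorphic. Write $1_S$ for the characteristic vector of a set $S$. Lemma \ref{mult} gives
\begin{equation}\label{mult2}
H_pH_{1_S}=\bigoplus_q\Big(\prod_{a\,:\,q_a<p_a}(\Omega_a-p_a^2)\Big)H_q,
\end{equation}
where $q_a=p_a$ for $a\notin S$ and $|p_a-1|\leq q_a\leq p_a+1$ for $a\in S$.

Fix a binomial system $\Sigma$ with equations numbered $1,\dots,N$. Suppose the $i$th one is (\ref{bin}), and extend its vector $k$ by zero outside the support. Put
$$
p=k-1_{S'},\qquad p'=k-1_S,\qquad X_i=H_p\oplus H_{p'},\qquad Y_i=H_{1_S}\oplus H_{1_{S'}}.
$$
Also put $X_0=Y_0=\C\cdot 1$. The space $X_iY_i$ is the sum of four products. By (\ref{mult2}), the indices $q$ that occur in them are as follows:
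$$
\begin{array}{l|c|c}
 & q_a-k_a\ \ (a\in S) & q_a-k_a\ \ (a\in S')\\ \hline
M_1=H_pH_{1_S} & -1,0,1 & -1\\
M_2=H_pH_{1_{S'}} & 0 & -2,-1,0\\
M_3=H_{p'}H_{1_S} & -2,-1,0 & 0\\
M_4=H_{p'}H_{1_{S'}} & -1 & -1,0,1
\end{array}
$$
Since $S$ and $S'$ are non-empty, $M_1$ and $M_3$ share no index, and neither do $M_2$ and $M_4$. Each of the other pairs shares exactly one. In three cases the corresponding summands coincide:
\begin{equation}\label{over}
M_1\cap M_2=H_p,\qquad M_2\cap M_3=H_k,\qquad M_3\cap M_4=H_{p'}.
\end{equation}
The index shared by $M_1$ and $M_4$ is $l=k-1_S-1_{S'}$. The corresponding summands are $FH_l$ and $F'H_l$, where
$$
F=\prod_{a\in S}(\Omega_a-k_a^2),\qquad F'=\prod_{a\in S'}(\Omega_a-k_a^2),
$$
and they are distinct because $U$ is a domain. Define
$$
Z_{ii}=X_iY_i/(F-\kappa F')H_l\quad(1\leq i\leq N),
$$
and $Z_{ij}=X_iY_j$ for all other pairs $0\leq i,j\leq N$.

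\begin{lemma}\label{free}
Every $Z_{ij}$ is a multiplicity free $\sl(2)^r$-module.
\end{lemma}

\begin{proof}
This has just been shown for $i=j\geq1$, and it is clear if $i=0$ or $j=0$. Let $i\neq j$ be positive, with $X_i=H_p\oplus H_{p'}$ and $Y_j=H_{1_T}\oplus H_{1_{T'}}$. Choose $a$ in the support of the $i$th equation but not in $T\cup T'$. The indices occurring in $H_pY_j$ have $q_a=p_a$, and those occurring in $H_{p'}Y_j$ have $q_a=p'_a\neq p_a$. So these two modules have no constituent in common.

An index shared by $H_pH_{1_T}$ and $H_pH_{1_{T'}}$ agrees with $p$ outside $T$ and outside $T'$. Hence it equals $p$, and by (\ref{mult2}) both summands are then $H_p$. Thus $H_pY_j$ is multiplicity free, and the same holds for $p'$.
\end{proof}

Two more copies of $\sl(2)$ will keep the pairs $(i,j)$ apart. Let $\t=\sl(2)^r\times\fa\times\fa'$, where $\fa=\fa'=\sl(2)$, and put
\begin{gather*}
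X=\bigoplus_{i=0}^N X_i\otimes V(2i+1)\otimes V(0),\qquad
Y=\bigoplus_{j=0}^N Y_j\otimes V(0)\otimes V(2j+1),\\
Z=\bigoplus_{i,j=0}^N Z_{ij}\otimes V(2i+1)\otimes V(2j+1).
\end{gather*}
Multiplication in $U$ defines a pairing $X\otimes Y\to Z$. We set $\g(\Sigma)=\g(X,Y,Z)$. For $n\in\Z_{>0}^r$, let $\pi_n$ be the representation of $U$ on
$$
L_n=V(n_1-1)\otimes\cdots\otimes V(n_r-1).
$$

\begin{theorem}\label{reduct}
Let $\Sigma$ be a binomial system.
\begin{enumerate}[(a)]
\item If $\Sigma$ has a large solution then $\g(\Sigma)$ has a faithful uniserial module.
\item Every faithful uniserial $\g(\Sigma)$-module is, as an $\sl(2)^r$-module, a sum of copies of $L_n$ for some proper solution $n$ of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $n$ be a large solution. Then $\pi_n$ vanishes on each of the subspaces $(F-\kappa F')H_l$, so it is defined on every $Z_{ij}$. Each irreducible summand of $Z_{ij}$ is the image of a summand of (\ref{mult2}) with $p_a\leq K$ and $q_a\leq K+1$ for all $a$. As $n_a\geq K+2$, the map $\pi_n$ is non-zero on it. By Lemma \ref{free}, $\pi_n$ is injective on $Z_{ij}$. In particular it is injective on $X_i=Z_{i0}$ and on $Y_j=Z_{0j}$.

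Choose embeddings $\sigma_i:V(2i+1)\to\Hom(V(N),V(N+1))$ for $0\leq i\leq N$, and let
\begin{gather*}
A_1=L_n\otimes V(N+1)\otimes V(N+1),\qquad A_2=L_n\otimes V(N)\otimes V(N+1),\\
A_3=L_n\otimes V(N)\otimes V(N).
\end{gather*}
Define $\varphi,\psi,\theta$ on the summands of $X,Y,Z$ as $\pi_n\otimes\sigma_i\otimes1$, $\pi_n\otimes1\otimes\sigma_j$ and $\pi_n\otimes\sigma_i\otimes\sigma_j$. This is a realization. All three maps are injective, since different summands have different $\fa\times\fa'$-types. Hence $\r$ acts faithfully on $V(\varphi,\psi,\theta)$. Each simple ideal of $\s$ acts non-trivially, so $\s$ acts faithfully as well. As $\s$ and $\r$ occupy different blocks, the module is faithful.

(b) By Proposition \ref{struct} we may assume, after dualizing if necessary, that the module comes from a realization. The maps $\varphi,\psi$ are injective. By Note \ref{split}, their restrictions to the summands of $X$ and $Y$ have the form $\varphi^i\otimes\sigma_i\otimes1$ and $\psi^j\otimes1\otimes\tau_j$, with $\sigma_i,\tau_j\neq0$. Now $\varphi^0(1)$ and $\psi^0(1)$ are non-zero $\sl(2)^r$-homomorphisms. Therefore $A_1,A_2,A_3$ have the same $\sl(2)^r$-factor, say $L_n$.

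Fix $i\geq1$ and use the notation of the $i$th equation. On each irreducible summand of $X_i$ and $Y_i$, the maps $\varphi^i$ and $\psi^i$ are non-zero and are multiples of $\pi_n$. So $\pi_n$ is non-zero on $H_p$ and on $H_{p'}$, which means that $n_a>k_a$ for all $a$. Hence $\pi_n$ is also non-zero on $H_k$ and $H_l$.

Choose $v,w$ with $\sigma_i(v)\otimes\tau_i(w)\neq0$. The identity
$$
\varphi^i(x)\psi^i(y)\otimes\sigma_i(v)\otimes\tau_i(w)=\theta(xy\otimes v\otimes w)
$$
shows that $xy\mapsto\varphi^i(x)\psi^i(y)$ is a well defined linear map on $X_iY_i$ that vanishes on $(F-\kappa F')H_l$. Its restriction to $M_s$ is $c_s\pi_n$ for some $c_s\neq0$. By (\ref{over}) we have $c_1=c_2=c_3=c_4$. Thus $\pi_n\big((F-\kappa F')H_l\big)=0$, and the scalar $\pi_n(F-\kappa F')$ is zero. This is equation (\ref{bin}), and none of its factors vanishes.
\end{proof}

\begin{example}
Let $\Sigma$ be the single equation $n_1^2-4=2(n_2^2-4)$. The Levi factor of $\g(\Sigma)$ is $\sl(2)^5$. The pairs $n$ that occur in its faithful uniserial modules are $(14,10),(82,58),\dots$. They are the pairs $(2x,2y)$, with $x,y>1$, given by the Pell equation $x^2-2y^2=-1$.
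\end{example}

The following arithmetic fact is proved, independently of the rest of the paper, in \S\ref{app}.

\begin{prop}\label{arith}
Let $D$ be a recursively enumerable set of positive integers. There is a binomial system $\Sigma_t$, $t\in\C$, in which only the constants $\kappa$ depend on $t$, as polynomials with integer coefficients, such that:
\begin{enumerate}[(a)]
\item if $\Sigma_t$ has a proper solution then $t\in D$;
\item if $t\in D$ then $\Sigma_t$ has a large solution.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\g_t=\g(\Sigma_t)$. We have $X_iY_i=M\oplus FH_l\oplus F'H_l$, where $M$ is the sum of the other isotypic components. Identify $Z_{ii}$ with $M\oplus F'H_l$, so that the quotient map sends $Fu$ to $\kappa F'u$ for $u\in H_l$. The underlying space of $\g_t$ is then independent of $t$. All the modules involved are defined over $\Q$, so the structure constants lie in $\Q[t]$.

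Theorem \ref{reduct} and Proposition \ref{arith} show that (1) and (3) are equivalent. Proposition \ref{struct} shows that (1) implies (2). Conversely, if $[\r,\r]$ acts non-trivially on a module of length at most $3$, then its length is $3$ and both of its steps are non-zero, so it is uniserial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
Take $D$ undecidable and let $t$ range over the positive integers. Then (a) and (b) are immediate. A bound as in (c) would, by Theorem \ref{reduct}(b), bound a proper solution of $\Sigma_t$ for every $t\in D$. A finite search would then decide membership in $D$.

For (d), let $D'$ be the set of $t$ for which ZFC proves that $\g_t$ has no faithful uniserial module. It is recursively enumerable. If $t\in D$, such a module is given by rational matrices and can be verified by a finite computation, so consistency gives $t\notin D'$. Since $D$ is undecidable, $D'$ is not its whole complement.
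\end{proof}

\section{Admissible sequences when the radical is abelian}\label{secab}

Let $\s$ be semisimple. Fix a positive multiple of the Killing form for which all roots satisfy $(\beta,\beta)\geq2$. For $\beta>0$, choose root vectors $e_\beta,f_\beta$ with $(e_\beta,f_\beta)=1$ that are adjoint to each other in the unitary representations of the compact form. The Casimir element acts on a vector of weight $\mu$ as
\begin{equation}\label{cas}
(\mu,\mu+2\rho)+2\sum_{\beta>0}f_\beta e_\beta=(\mu,\mu)+\sum_{\beta>0}(e_\beta f_\beta+f_\beta e_\beta).
\end{equation}
Let $Q^+$ be the set of non-negative integral combinations of $\Pi$. A simple root \emph{occurs} in an element of $Q^+$ if its coefficient is positive.

Let $v_\la$ be a highest weight vector of $V(\la)$. Let $v_\la^*$ be the functional that is $1$ on $v_\la$ and vanishes on the other weight spaces. For an $\s$-module $E$ and an $\s$-homomorphism $\varphi:E\to\Hom(V(\mu),V(\la))$, define $\langle\varphi\rangle\in E^*$ by
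$$
\langle\varphi\rangle(x)=v_\la^*\big(\varphi(x)v_\mu\big).
$$
We use the theorem of Parthasarathy, Ranga Rao and Varadarajan in its dual form.

\begin{theorem}[\cite{PRV}]\label{prv}
The map $\varphi\mapsto\langle\varphi\rangle$ is injective. Its image consists of the functionals that vanish on all weight spaces other than $E_{\la-\mu}$ and on $f_\al^{\mu(h_\al)+1}E$ for every $\al\in\Pi$.
\end{theorem}

Consider non-zero $\s$-homomorphisms
$$
\varphi:E\to\Hom(V(\la_2),V(\la_1)),\qquad\psi:E\to\Hom(V(\la_3),V(\la_2)).
$$
We say that they \emph{commute} if $\varphi(x)\psi(y)=\varphi(y)\psi(x)$ for all $x,y\in E$. By Theorem \ref{prv}, applied to $E\otimes E$, this holds if and only if the bilinear form
$$
u(x,y)=v_{\la_1}^*\big(\varphi(x)\psi(y)v_{\la_3}\big)
$$
is symmetric. Write $u=\sum_\gamma u_\gamma$, where $u_\gamma$ is supported on $E_{\la_1-\la_2+\gamma}\times E_{\la_2-\la_3-\gamma}$. For $y$ in the latter weight space, $\psi(y)v_{\la_3}$ has weight $\la_2-\gamma$. It follows that
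$$
u_0=\langle\varphi\rangle\otimes\langle\psi\rangle\neq0,
$$
and that $u_\gamma=0$ unless $\la_2-\gamma$ is a weight of $V(\la_2)$. In particular, if $u_\gamma\neq0$ and $\gamma\neq0$, then $\gamma\in Q^+$ and the number
$$
d(\gamma)=|\la_2+\rho|^2-|\la_2+\rho-\gamma|^2=2(\la_2+\rho,\gamma)-(\gamma,\gamma)
$$
is positive.

Applying (\ref{cas}) to $\psi(y)v_{\la_3}$ gives
$$
d(\gamma)\psi(y)v_{\la_3}=2\sum_{\beta>0}f_\beta\,\psi(e_\beta y)v_{\la_3}.
$$
Since $v_{\la_1}^*f_\beta=0$, we have $v_{\la_1}^*\varphi(x)f_\beta=-v_{\la_1}^*\varphi(f_\beta x)$. Hence, for every $\gamma$,
\begin{equation}\label{rec}
d(\gamma)u_\gamma=-2(Ru)_\gamma,\qquad\text{where }\ (Ru)(x,y)=\sum_{\beta>0}u(f_\beta x,e_\beta y).
\end{equation}
Here $(Ru)_\gamma$ depends only on the $u_{\gamma-\beta}$ with $\beta>0$.

\begin{lemma}\label{key}
Suppose that $\varphi$ and $\psi$ commute. Let $\delta=2\la_2-\la_1-\la_3$, and let $c$ be the largest eigenvalue of the Casimir element on $E$.
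\begin{enumerate}[(a)]
\item If $u_\gamma\neq0$ then $\gamma$ and $\delta-\gamma$ lie in $Q^+$. In particular, $\delta\in Q^+$.
\item If $\al\in\Pi$ occurs in $\delta$ then $\la_2(h_\al)\leq4c$.
\item Let $\xi$ be an integral weight orthogonal to the simple roots occurring in $\delta$, with all $\la_i+\xi$ dominant. Let $\varphi',\psi'$ be homomorphisms as above for the weights $\la_i+\xi$, with $\langle\varphi'\rangle=\langle\varphi\rangle$ and $\langle\psi'\rangle=\langle\psi\rangle$. Then $\varphi'$ and $\psi'$ commute.
\item If $\la_1=\la_2=\la_3$ then $u$ is a non-zero multiple of $\langle\varphi\rangle\otimes\langle\varphi\rangle$, and $\langle\varphi\rangle$ is $\s$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $u$ is symmetric, exchanging its arguments carries $u_\gamma$ to $u_{\delta-\gamma}$.

(b) Give $E$ a Hermitian product invariant under the compact form. By (\ref{cas}), we have $\sum_{\beta>0}\|e_\beta x\|^2\leq c\|x\|^2$ for $x\in E$, and $(\nu,\nu)\leq c$ for every weight $\nu$ of $E$. For $w,w'\in E\otimes E$, the Cauchy--Schwarz inequality gives
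$$
\Big|\sum_{\beta>0}\big\langle(f_\beta\otimes e_\beta)w,w'\big\rangle\Big|
=\Big|\sum_{\beta>0}\big\langle(1\otimes e_\beta)w,(e_\beta\otimes1)w'\big\rangle\Big|\leq c\|w\|\|w'\|.
$$
Thus $\|R\|\leq c$. Let $u^+$ be the sum of the non-zero $u_\gamma$ such that $\al$ occurs in $\gamma$. Whenever $u_\gamma\neq0$, the root $\al$ occurs in $\gamma$ or in $\delta-\gamma$. By symmetry, $\|u\|^2\leq2\|u^+\|^2$.

Each $\gamma$ that contributes to $u^+$ is a difference of two weights of $E$, so $(\gamma,\gamma)\leq4c$ and $d(\gamma)\geq2(\la_2,\al)-4c$. Now (\ref{rec}) yields
$$
\big(2(\la_2,\al)-4c\big)\|u^+\|\leq2c\|u\|\leq2\sqrt2\,c\,\|u^+\|.
$$
Therefore $\la_2(h_\al)\leq(\la_2,\al)\leq4c$.

(c) Let $u',d'$ be attached to $\varphi',\psi'$. By (a), we have $d'(\gamma)=d(\gamma)$ whenever $u_\gamma\neq0$. So both $u$ and $u'$ satisfy (\ref{rec}) with $d'$ in place of $d$. Suppose that $u'\neq u$, and take $\gamma$ minimal with $u'_\gamma\neq u_\gamma$. Then $\gamma\neq0$, as $u'_0=u_0$. At least one of $u_\gamma,u'_\gamma$ is non-zero, so $d'(\gamma)>0$. But minimality gives $d'(\gamma)(u'_\gamma-u_\gamma)=0$, a contradiction. Hence $u'=u$ is symmetric.

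(d) Here $\delta=0$, so $u=\langle\varphi\rangle\otimes\langle\psi\rangle$ by (a). By symmetry the two functionals are proportional. For a positive root $\gamma=\beta$, equation (\ref{rec}) reads
$$
\langle\varphi\rangle(f_\beta x)\,\langle\psi\rangle(e_\beta y)=0.
$$
Thus $\langle\varphi\rangle\in E^*$ is annihilated by $e_\beta$ or by $f_\beta$. Having weight zero, it is annihilated by both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abel}]
We may assume that $\r\neq0$. By \cite[Proposition 3.1]{CS}, the sequence $\la_1,\dots,\la_n$ is admissible if and only if there are non-zero $\s$-homomorphisms $\varphi_i:\r\to\Hom(V(\la_{i+1}),V(\la_i))$ such that consecutive ones commute.

Let $c$ be as in Lemma \ref{key} for $E=\r$. Let $m$ be the largest eigenvalue of a simple coroot on $\r$, and take any integer
$$
B>4c+nm.
$$
Suppose that $\la_1(h_\al)\geq B$ and that one of the two sequences in the statement is admissible, with maps $\varphi_i$. The differences $\la_i-\la_{i+1}$ are weights of $\r$, so $\la_i(h_\al)>4c+m$ for all $i$. By Lemma \ref{key}(b), $\al$ occurs in none of the $2\la_i-\la_{i-1}-\la_{i+1}$.

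Since $f_\al^{m+1}\r=0$, the conditions of Theorem \ref{prv} at $\al$ are empty for both sequences. The conditions at the other simple roots are the same for both. So there are maps $\varphi'_i$ for the other sequence with $\langle\varphi'_i\rangle=\langle\varphi_i\rangle$. Consecutive ones commute by Lemma \ref{key}(c), with $\xi=\pm\omega_\al$. This proves the first assertion.

Consequently, the admissible sequences form the union of the sets (\ref{face}) for which $\la_1,\dots,\la_n$ is admissible, $\la_1(h_\al)\leq B$ for all $\al$, and $J=\{\al:\la_1(h_\al)=B\}$. There are finitely many candidates, as the differences are weights of $\r$. For each of them, admissibility is the existence of non-zero solutions $\varphi_i$ of an explicit system of bilinear equations with rational coefficients. Elimination theory decides this.
\end{proof}

\section{Admissible sequences of length 3 when the radical is 2-step nilpotent}\label{secuniv}

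Let $\s_0$ and $P$ be as in Theorem \ref{univ}, and let $U_0\subset U_1\subset\cdots$ be the standard filtration of $U(\s_0)$. By Harish-Chandra's theorem there is a central element $z$ that acts on each $V(\la)$ as $P(\la+\rho)$. Fix $d\geq1$ with $z\in U_d$.

\begin{lemma}\label{rigid}
Let $\varphi,\psi:U_d\to\End(V(\la))$ and $\theta:U_{2d}\to\End(V(\la))$ be non-zero $\s_0$-homomorphisms with $\varphi(x)\psi(y)=\theta(xy)$. Then $\theta$ is a non-zero multiple of the restriction of either the representation $\pi$ of $U(\s_0)$ on $V(\la)$ or the trivial representation on the same space.
\end{lemma}

\begin{proof}
The operators $\varphi(1),\psi(1)$ are scalars, and $\varphi(1)\psi(x)=\theta(x)=\varphi(x)\psi(1)$ for $x\in U_d$. So these scalars are both zero or both non-zero.

Suppose that both are zero. Let $i,j\geq1$ be minimal with $\varphi(U_i)\neq0$ and $\psi(U_j)\neq0$. By Lemma \ref{prod}, $\theta(U_{i+j})\neq0$. If $j<d$, this contradicts $U_{i+j}=U_{i-1}U_{j+1}$. So $j=d$, and likewise $i=d$. Thus $\varphi,\psi$ factor through $U_d/U_{d-1}=S^d(\s_0)$. Moreover, $\theta$ vanishes on $U_{d-1}U_d$, so it factors through $S^{2d}(\s_0)$.

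Hence $\varphi$ and $\psi$ commute. By Lemma \ref{key}(d), $\phi=\langle\varphi\rangle$ is a non-zero invariant functional on $S^d(\s_0)$ such that $\phi(p)\phi(q)$ depends only on $pq$. Choose $x\in\s_0$ with $\phi(x^d)=1$. For $y\in\s_0$ and $1\leq k\leq d$ we get
$$
\phi(x^{d-k}y^k)=\phi(x^{d-k+1}y^{k-1})\,\phi(x^{d-1}y).
$$
Therefore $\phi(y^d)=\phi(x^{d-1}y)^d$. So a power of a non-zero linear form on $\s_0$ is invariant. The kernel of this form is then an ideal of codimension $1$, which is impossible.

We may thus scale so that $\varphi(1)=\psi(1)=1$. Then $\varphi=\psi=\theta$ on $U_d$, and $\theta(xy)=\theta(x)\theta(y)$ for $x,y\in U_d$. It follows that $\sigma=\theta|_{\s_0}$ is a representation and that $\theta$ agrees with its extension to $U(\s_0)$. Equivariance says that $[\pi(x),\sigma(y)]=\sigma([x,y])$ for $x,y\in\s_0$. Hence $\tau=\pi-\sigma$ is a representation of $\s_0$ that commutes with $\sigma$.

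The space $V(\la)$ is irreducible under $\sigma+\tau$. So it is a tensor product $W'\otimes W''$ of irreducible modules, with $\sigma$ acting on $W'$ and $\tau$ on $W''$. If neither were trivial, then $\End(W')$ and $\End(W'')$ would both contain the trivial and the adjoint module, and $\End(V(\la))$ would have two independent invariants. By Schur's lemma, $\tau=0$ or $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $\t=\s_0\times\fa$. Multiplication defines a pairing with
$$
X=U_d\otimes V(1),\qquad Y=U_d\otimes V(0),\qquad Z=(U_{2d}/\C z)\otimes V(1).
$$
We claim that $\g(X,Y,Z)$ has the required property.

By parity, a uniserial module with socle factors (\ref{seq}) has steps of types $X,Y$, in this order. By Proposition \ref{struct}, it exists if and only if $b=0$ and there is a realization with $A_1=V(\la)\otimes V(a+1)$ and $A_2=A_3=V(\la)\otimes V(a)$. By Note \ref{split}, such a realization amounts to a triple $\varphi,\psi,\theta$ as in Lemma \ref{rigid} with $\theta(z)=0$.

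If $P(\la+\rho)=0$, the restrictions of $\pi$ form such a triple. Conversely, Lemma \ref{rigid} shows that $\theta(z)$ is a non-zero multiple of $P(\la+\rho)$ or of $P(\rho)$. As $P(\rho)\neq0$, the condition $\theta(z)=0$ forces $P(\la+\rho)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
The differences $\la_i-\la_{i+1}$ are constant on each set (\ref{face}), so the first assertion follows from Theorem \ref{abel}.

For the second we use Sun's theorem \cite{Su} that no algorithm decides whether a polynomial $G\in\Z[x_1,\dots,x_{11}]$ has a zero in $\Z^{11}$. Let $h_1,\dots,h_{12}$ be distinct simple coroots of $\s_0$. Put
$$
G'(\mu)=G\big(\mu(h_1-h_{12}),\dots,\mu(h_{11}-h_{12})\big),\qquad P(\mu)=\prod_{w}G'(w\mu),
$$
where $w$ runs over the Weyl group. If $P(\la+\rho)=0$ for a dominant integral weight $\la$, then $G$ has an integral zero. The converse follows by taking $\la(h_{12})$ large. If $P(\rho)=0$ we already know that $G$ has a zero. Otherwise the Lie algebra of Theorem \ref{univ} has rational structure constants that can be computed from $G$. It has an admissible sequence with differences $(0,1,-1)$ and $(0,0,1)$ if and only if $G$ has an integral zero.
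\end{proof}

\begin{note}
In this Lie algebra, the subspace $1\otimes V(1)$ of $Z$ acts non-trivially on some uniserial module if and only if $P(\la+\rho)=0$ for some dominant $\la$. Indeed, in a realization with $\theta(1\otimes V(1))\neq0$, the modules $A_1,A_2,A_3$ have the same $\s_0$-factor, and Lemma \ref{rigid} applies. So one cannot compute the common annihilator of the uniserial modules of a perfect Lie algebra, which is also the annihilator of the tensor category they generate.
\end{note}

\section{Appendix. Binomial systems and recursively enumerable sets}\label{app}

Here we prove Proposition \ref{arith}. Write $[n]_k=n^2-k^2$.

We may ignore the condition on supports and allow an unknown to occur several times in an equation. Indeed, replace each occurrence of an unknown $n$ by a new unknown $n'$, and add the equation $[n']_2=[n]_2$. The old equations now have pairwise disjoint supports, each made of at least two new unknowns. Each added equation involves one old and one new unknown. The result is a binomial system with the same solutions in positive integers.

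We say that a set of equations, possibly with auxiliary unknowns, \emph{imposes} a relation if two conditions hold. First, the relation is true in every proper solution. Second, all sufficiently big values satisfying the relation extend to solutions, and the auxiliary values tend to infinity with the least of the given ones. The second condition is evident from the formulas in each step below.

\medskip

\noindent{\sc Step 1.} For a fixed integer $j\geq1$, the equation $[m]_{2j}=j^2[n]_2$ imposes $m=jn$.

\medskip

\noindent{\sc Step 2.} Fix $d\geq1$. We have the identity
\begin{equation}\label{id}
[n-d]_k\,[n+d]_k=[n]_{k-d}\,[n]_{k+d}.
\end{equation}
The two equations $[a]_k[b]_k=[n]_{k-d}[n]_{k+d}$, for $k=d+2$ and $k=d+3$, say that the monic quadratic polynomials with roots $a^2,b^2$ and with roots $(n-d)^2,(n+d)^2$ agree at two points. So they impose
$$
\{a,b\}=\{|n-d|,\,n+d\}.
$$

\medskip

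\noindent{\sc Step 3.} If $d=2$ and $a,b$ are as in Step 2, then $n^2=[a]_2[b]_2/[n]_4$ by (\ref{id}). We substitute this expression for each square and clear the denominators, which do not vanish in a proper solution. In this way we can impose $l^2=m^2n^2$, that is, $l=mn$. We can also impose $m^2=\kappa n^2$, by equations of which only one constant depends on $\kappa$.

\medskip

\noindent{\sc Step 4.} Step 2 does not distinguish $n+1$ from $n-1$, so we pass to signed integers. We code an integer $x\neq0,-1$ by the pair $(|x|,|x+1|)$. The codes are exactly the pairs of positive integers that differ by $1$, and Step 2 imposes this condition. From now on unknowns are coded integers, and big values mean big positive values.

Step 2, with $d=1$, produces $|x+2|$ and $|x-1|$ from the code of $x$. By iteration we obtain $|x+i|$ for any fixed $i\in\Z$. For fixed $i$ and $j\geq1$, we can therefore impose
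$$
|y-i|=j|x|,\qquad|y-i+j|=j|x+1|.
$$
Squaring and subtracting shows that this amounts to $y=jx+i$. In particular, we can impose equalities and congruences.

\medskip

\noindent{\sc Step 5.} Step 3 imposes $z=\pm xy$. If $x$ and $y$ lie in known non-zero classes modulo $5$, we fix the sign by prescribing the class of $z$.

Given any $x,y,z$, put $\bar x=5x+1$, $\bar y=5y+1$ and $\bar z=5z+2$. As in \cite{Ro}, the equation
$$
(\bar x\bar z+1)(\bar y\bar z+1)=\bar z^2(\bar x\bar y+1)+1
$$
is equivalent to $\bar z(\bar x+\bar y-\bar z)=0$, and hence to $x+y=z$. The six products
$$
\bar x\bar z,\quad\bar y\bar z,\quad\bar x\bar y,\quad\bar z^2,\quad(\bar x\bar z+1)(\bar y\bar z+1),\quad\bar z^2(\bar x\bar y+1)
$$
are congruent to $2,2,1,4,4,3$ modulo $5$, so each can be formed with its correct sign. Thus we can impose $x+y=z$. We can then impose $xy=z$, in the form $\bar x\bar y=25z+5(x+y)+1$.

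\medskip

\noindent{\sc Step 6.} By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is $G\in\Z[x_0,\dots,x_m]$ such that an integer $x_0$ lies in $D$ if and only if $G(x_0,\dots,x_m)=0$ for some integers $x_1,\dots,x_m$. Consider the following relations among coded integers $u_i,v_i,w,y$:
\begin{gather}
w\,G(u_0-v_0,\dots,u_m-v_m)=0,\qquad y+v_0w=u_0w,\label{fin1}\\
y^2=t^2w^2,\qquad(y+w)^2=(t+1)^2w^2.\label{fin2}
\end{gather}
In the first one, move the negative terms to the right and add $w$ to both sides. Both sides become non-zero polynomials with non-negative coefficients and no constant term, so they are built from the unknowns by sums and products. Steps 4 and 5 therefore impose (\ref{fin1}), and Steps 3 and 5 impose (\ref{fin2}). Let $\Sigma_t$ be the resulting binomial system. It depends on $t$ only through the two constants $t^2$ and $(t+1)^2$.

In a proper solution we have $w\neq0$. Then (\ref{fin2}) gives $y/w=t$, and (\ref{fin1}) gives $t=u_0-v_0\in D$. This proves (a).

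Conversely, let $t\in D$ and choose an integral zero $(x_0,\dots,x_m)$ of $G$ with $x_0=t$. For a positive integer $L$, put
$$
v_i=w=L,\qquad u_i=L+x_i,\qquad y=tL.
$$
These values satisfy (\ref{fin1}) and (\ref{fin2}). They tend to infinity with $L$, and so do all auxiliary values. For $L$ big enough we obtain a large solution of $\Sigma_t$. This proves (b). \qed

\end{document}
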